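\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\A}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Der}{\operatorname{Der}}
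\newcommand{\diff}{\mathit{diff}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\xcy}{(\xi\leftrightarrow\eta)}

\title{Irreducible representations of non-centrally extended diffeomorphism algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the irreducible weight modules with finite multiplicities over Larsson's four-parameter extension of the diffeomorphism algebra in $N\geq2$ dimensions. The parameters are arbitrary, space is either flat or a torus, and no condition on the energy is assumed. Up to time reversal, every such module is built from a Fock module and a module for an extension of $Vir\ltimes\widehat{gl(N-1)}$. In flat space, an arbitrary irreducible lowest-energy module is given by the same formulas if and only if one explicit operator has an eigenvector, and this condition can fail.
\end{abstract}

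\section{Introduction}

The algebra $\diff(N)$ of vector fields on $N$-dimensional spacetime has a non-central extension $\widetilde{\diff}(N;c_1,c_2,c_3,c_4)$ by functionals of a trajectory. It was found by Larsson \cite{Lar99}, who generalized a construction of Eswara Rao and Moody \cite{ERM94}. His main theorem realizes it on $\FF\otimes\MM$, where $\FF$ is a Fock module and $\MM$ is a module for an extension of $Vir\ltimes\widehat{gl(N)}$. Further realizations, on jets, appear in \cite{Lar00}. These papers do not determine the irreducible modules.

Much more is known when $c_3=c_4=0$ and spacetime is a torus. One may then pass to the smaller extension by one-forms modulo exact forms. Following Berman and Billig \cite{BB99}, Billig \cite{Bil06} classified its irreducible bounded modules of non-zero level and realized them by means of $\widehat{gl(N-1)}$. Pal \cite{Pal22} classified all its irreducible Harish-Chandra modules, i.e.\ weight modules with finite multiplicities. The corresponding theorems for the Virasoro algebra and for unextended vector fields on a torus are due to Mathieu \cite{Mat92} and to Billig and Futorny \cite{BF16}. None of this covers the cocycles $c_3$ and $c_4$, the larger ideal in which they take values, or the polynomial vector fields on flat space used in \cite{Lar99}.

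Here the realization theorem is turned into a classification, for the full algebra and all four parameters. Theorem \ref{real} is a version of the realization which needs only $\widehat{gl(N-1)}$, and in which the trajectory may run several times around the time circle. Theorems \ref{cyl} and \ref{tor} state that it produces \emph{every} irreducible Harish-Chandra module, in flat space and on the torus. One might hope that it even produces every irreducible lowest-energy module. In flat space we show that this is false (proposition \ref{sharp}), and we characterize the modules that do arise (theorem \ref{crit}). Modules of level zero are excluded by the defining relations of \cite{Lar99} and are not considered.

\section{Extension}

Put $n=N-1\geq1$. Latin indices $i,j$ run from $1$ to $n$, and repeated tensor indices are summed. We rescale the periodic time coordinate so that $z=e^{x^0}$. The functions on spacetime form one of the rings
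\[
R=\CC[z^{\pm1},x^1,\dots,x^n]\ \ \text{(cylinder)},\qquad
R=\CC[z^{\pm1},(x^1)^{\pm1},\dots,(x^n)^{\pm1}]\ \ \text{(torus)},
\]
and $\diff(N)=\Der R$. Along a trajectory we write $q^i$ for $x^i$. The total time derivative on $R[\dot q,\ddot q,\dots]$ is denoted by $D$ or by a dot. Set
\[
\PP_0=R[\dot q^1,\dots,\dot q^n],\qquad
\PP=\PP_0\oplus\bigoplus_i\PP_0\,\ddot q^i,\qquad \A=\PP/D\PP_0 .
\]
The class of $F$ in $\A$ is written $\av F$; it stands for the time average of $F$.

For a vector field $\xi$ let $\tilde\xi^i=\xi^i-\dot q^i\xi^0$. Let $\delta_\xi$ be the derivation that commutes with $D$, kills $z$, and sends $q^i$ to $\tilde\xi^i$. The operator
\[
\Lambda_\xi F=\delta_\xi F+D(\xi^0F)
\]
preserves $\PP_0$ and $\PP$, and we put $\delta_\xi\av F=\av{\Lambda_\xi F}$. This is an action of $\diff(N)$ on $\A$, because $\widetilde{[\xi,\eta]}=\delta_\xi\tilde\eta-\delta_\eta\tilde\xi$. Linearizing this identity in $q$ shows that the matrix differential operators
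\[
\sigma_\xi=\xi^0D-B_\xi,\qquad (B_\xi)^i_j=\pa_j\xi^i-\dot q^i\pa_j\xi^0,
\]
satisfy
\begin{equation}\label{MC}
\sigma_{[\xi,\eta]}=\delta_\xi\sigma_\eta-\delta_\eta\sigma_\xi+[\sigma_\xi,\sigma_\eta].
\end{equation}

Let $\s$ be the Lie algebra of operators $fD-B$, where $f\in\CC[z^{\pm1}]$ and $B\in gl(n,\CC[z^{\pm1}])$. The map $\sigma$ identifies it with the algebra of \emph{linear} vector fields $f(z)\pa_0+B^i_j(z)x^j\pa_i$. It has the familiar Kac--Moody and Virasoro cocycles, whose values on the pair $(fD-B,\ gD-C)$ are
\begin{equation}
\begin{aligned}
\gamma_1&=\av{\tr\dot BC},&\gamma_2&=\av{\tr\dot B\,\tr C},\\
\gamma_3&=\av{\ddot f\dot g},&\gamma_4&=\tfrac12\av{\dot g\tr\dot B-\dot f\tr\dot C}.
\end{aligned}
\end{equation}
For $\kappa\in\CC^4$ put $\gamma_\kappa=\sum_r\kappa_r\gamma_r$. By (\ref{MC}), the brackets
\begin{equation}\label{g}
[\LL_\xi,\LL_\eta]=\LL_{[\xi,\eta]}+\gamma_\kappa(\sigma_\xi,\sigma_\eta),\qquad
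[\LL_\xi,a]=\delta_\xi a,\qquad [a,a']=0
\end{equation}
define a Lie algebra $\g=\g(\kappa)=\diff(N)\oplus\A$. In every module, $\av1$ is required to act as the identity.

This is the algebra $\widetilde{\diff}(N;c_1,c_2,c_3,c_4)$, with
\begin{equation}
\kappa=(c_1,\ c_2,\ c_1+c_2+c_3+c_4,\ 2c_2+c_4).
\end{equation}
Indeed, the generators $S_r$ and $R_r$ of \cite{Lar99} are the averages of $\PP_0$ and $\PP_0\ddot q^i$. Their linear relations define $\A$ and normalize $\av1$. Since the divergence of $\xi$ is $\dot\xi^0+\tr B_\xi$, the cocycles $c_2$, $c_3$, $c_4$ are $\gamma_2+\gamma_3+2\gamma_4$, $\gamma_3$, $\gamma_3+\gamma_4$. The cocycle $c_1$ is $\av{\tr\dot J_\xi J_\eta}$, where $J_\xi$ is the Jacobian matrix. In the moving frame $(\pa_0+\dot q^i\pa_i,\pa_j)$ this matrix has the rows $(\dot\xi^0,\,b_\xi)$ and $(D\tilde\xi+\xi^0\ddot q,\,B_\xi)$, where $b_\xi=(\pa_j\xi^0)$. Hence
\begin{align*}
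\av{\tr\dot J_\xi J_\eta}-\gamma_1-\gamma_3
&=\av{\dot b_\xi(D\tilde\eta+\eta^0\ddot q)+(\dot\xi^0b_\eta+b_\xi B_\eta)\ddot q}-\xcy\\
&=\delta_\xi\av{b_\eta\ddot q}-\delta_\eta\av{b_\xi\ddot q}-\av{b_{[\xi,\eta]}\ddot q},
\end{align*}
which is a coboundary.

The Cartan subalgebra $\h$ is spanned by the Hamiltonian $H=\LL_{\pa_0}$ and by $H_i=\LL_{x^i\pa_i}$ (no sum). The cocycles vanish when one argument has constant coefficients, so $\h$ acts diagonally on $\g$. Let $\eps_0$ and $\eps_i$ be the weights of $z$ and $x^i$. They generate a lattice $\Gamma$, and $t^\alpha$ denotes the monomial of weight $\alpha$.

A \emph{Harish-Chandra module} is a direct sum of finite-dimensional weight spaces. A \emph{lowest-energy module} is one on which $H$ is diagonalizable with spectrum in $h+\ZZ_{\geq0}$ for some $h\in\CC$. Such a module is \emph{restricted}: for given $v$, $\xi$ and $F$, one has $\LL_{z^m\xi}v=\av{z^mF}v=0$ for $m\ll0$. \emph{Time reversal} $z\mapsto z^{-1}$ gives an isomorphism $\g(\kappa)\cong\g(-\kappa)$ which fixes $\av1$ and sends $H$ to $-H$.

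\section{Realization}

Fix an integer $d\geq1$ and adjoin $z^{1/d}$ throughout the preceding section. This defines $\g_d\supset\g$, $\s_d\supset\s$ and $\Gamma_d\supset\Gamma$. Frequencies now run over $\frac1d\ZZ$. The Heisenberg algebra has generators $q^i_m$, $p_{i,m}$ and non-zero brackets
\[
[p_{i,m},q^j_l]=\delta^j_i\delta_{ml}.
\]
It is embedded in $\g_d$ by $p_{i,m}=\LL_{z^m\pa_i}$ and $q^i_m=\av{z^{-m}q^i}$. Thus $q^i_m$ has weight $\eps_i-m\eps_0$, and $p_{i,m}$ has the opposite weight. A Heisenberg module is restricted if each vector is killed by $q^i_m$ and $p_{i,-m}$ for $m\gg0$.

For a single coordinate we use the restricted modules
\begin{equation}\label{fock}
\begin{aligned}
\FF_k&=\CC[q_m\ (m\leq k),\ p_m\ (m>k)],\\
\FF_{k,\nu}&=q_k^\nu\,\CC[q_k^{\pm1}]\otimes\CC[q_m\ (m<k),\ p_m\ (m>k)],
\end{aligned}
\end{equation}
where $k\in\frac1d\ZZ$, $\nu\in\CC$, and the remaining modes act by differentiation. A \emph{Fock module} $\FF$ is a tensor product of $n$ such factors. On the cylinder each factor is $\FF_{k_i}$, or $\FF_{k_i,\nu_i}$ with $\nu_i\notin\ZZ$. On the torus each factor is $\FF_{k_i,\nu_i}$, with $\nu_i$ arbitrary.

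Substituting $q^i(z)=\sum_mq^i_mz^m$ turns $F\in R[\dot q,\ddot q,\dots]$ into a field $F(z)=\sum_mF_mz^m$. All these modes commute, and $F_m$ kills a given vector for $m\gg0$. On the torus, negative powers of $q^i(z)$ are expanded around $q^i_{k_i}z^{k_i}$, as in \cite{MSV99}.

An \emph{$\hat\s_d(\kappa)$-module} is a linear map $\pi$ from $\s_d$ to operators such that
\[
[\pi(X),\pi(X')]=\pi([X,X'])+\gamma_\kappa(X,X').
\]
It is restricted if $\pi(z^mX)v=0$ for $m\ll0$. We omit the subscript $d$ when $d=1$. With $e_i^j$ the matrix unit in row $i$ and column $j$, define
\begin{align}
\LL^0_\xi&=\sum_{m>0}p_{i,m}\tilde\xi^i_m+\sum_{m\leq0}\tilde\xi^i_mp_{i,m}
+\Big(\frac12\tr B_\xi-\frac{n}{12d}\,\xi^0\Big)_0,\label{L0}\\
\pi(\sigma_\xi)&=\sum_m\Big(\xi^0_m\,\pi(z^mD)-(B_\xi)^i_{j,m}\,\pi(z^me^j_i)\Big).
\end{align}
In restricted modules these sums are finite on each vector. Put $\kappa^0=(1,0,n/6,1)$.

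\begin{theorem}\label{real}
Let $\FF$ be a Fock module and $\MM$ a restricted $\hat\s_d(\kappa-d\kappa^0)$-module. Then
\begin{equation}\label{L}
\LL_\xi=\LL^0_\xi+\pi(\sigma_\xi),\qquad \av F=F_0
\end{equation}
is a representation of $\g_d(\kappa)$, and hence of $\g(\kappa)$, on $\FF\otimes\MM$. If $\MM$ is irreducible, this $\g_d$-module is irreducible and determines $\FF$ and $\MM$.

On the cylinder, (\ref{L}) is also a representation on any space with commuting restricted actions of the Heisenberg algebra and of $\hat\s_d(\kappa-d\kappa^0)$.
\end{theorem}

The proofs of this theorem and of those in the next section are given in the appendices. The normal ordering calculation for $d=1$ is that of \cite{Lar99}, and the use of $gl(N-1)$ follows \cite{BB99,Bil06}.

\section{Classification}

We begin with the cylinder, where $d=1$ suffices. Every restricted $\g$-module is a restricted Heisenberg module, so the operators (\ref{L0}) are defined on it. With $E=x^i\pa_i$, put
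\[
\Delta=\LL_E-\LL^0_E .
\]
This operator generates dilatations around the trajectory.

\begin{theorem}\label{crit}
Let $V$ be an irreducible restricted $\g(\kappa)$-module on the cylinder. The action has the form (\ref{L}), for a restricted action $\pi$ of $\hat\s(\kappa-\kappa^0)$ commuting with the Heisenberg algebra, if and only if $\Delta$ has an eigenvector. In that case $\Delta$ is a scalar.
\end{theorem}

Since $\Delta$ commutes with $\h$, a single non-zero finite-dimensional weight space is enough. If all weight spaces are finite-dimensional, restrictedness need not be assumed either. For $\theta\in\QQ^n$ write $H_\theta=H+\sum_i\theta_iH_i$. The Cartan subalgebra acts on $\MM$ through $\pi\circ\sigma$.

\begin{theorem}\label{cyl}
On the cylinder, the irreducible Harish-Chandra modules of $\g(\kappa)$ are, up to time reversal, exactly the modules $\FF\otimes\MM$, where $\FF$ is a Fock module and $\MM$ is an irreducible restricted weight module of $\hat\s(\kappa-\kappa^0)$ such that
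\begin{equation}\label{fin}
\sum_{\lambda:\ \mathrm{Re}\,\lambda(H_\theta)\leq C\ \text{for all}\ \theta}\dim\MM_\lambda<\infty
\qquad\text{for every }C\in\RR.
\end{equation}
Here $\theta_i\in\{k_i,k_i+1\}$ for a factor $\FF_{k_i}$, and $\theta_i=k_i$ for a factor $\FF_{k_i,\nu_i}$.
\end{theorem}

In the modules of \cite{Lar99}, $\Delta$ is the zero mode of the $\widehat{gl(N)}$ current $T^i_i$, up to a constant. If such a module is an irreducible weight module, $\Delta$ is a scalar by theorem \ref{crit}. The currents $T^0_j$ and $T^j_0$ shift $\Delta$, so they must vanish. The level of $\widehat{sl(N)}$, which is $c_1-1$, is then zero. Thus that construction gives irreducible weight modules only for $c_1=1$.

Now consider the torus. Let $k\in\QQ^n$ and let $d$ be the least common denominator of the $k_i$. Put
\[
h_k=\pa_0+\sum_ik_ix^i\pa_i,\qquad \sigma_k=\sigma_{h_k}=D-\operatorname{diag}(k).
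\]
Then $\ad\sigma_k$ grades $\s_d$ by $\frac1d\ZZ$, with finite-dimensional components. The component $\s_d^0$ is spanned by $\sigma_k$ and the $z^{k_i-k_j}e^j_i$, and is isomorphic to $\CC\oplus gl(n)$. Call an irreducible $\hat\s_d(\kappa-d\kappa^0)$-module \emph{of type $k$} if $\MM=\bigoplus_{j\geq0}\MM_j$, where $\pi(\sigma_k)=h+j/d$ on $\MM_j$ and $0<\dim\MM_0<\infty$. As usual, $\MM$ is determined by $\MM_0$, which can be any finite-dimensional irreducible module of the centrally extended $\s_d^0$. Such an $\MM$ is a weight module, and all $\MM_j$ are finite-dimensional.

\begin{theorem}\label{tor}
On the torus, let $\MM$ be of type $k$ and let $\FF=\bigotimes_i\FF_{k_i,\nu_i}$.
\begin{enumerate}
\item[(i)] As a $\g(\kappa)$-module, $\FF\otimes\MM$ is the direct sum of $d$ irreducible Harish-Chandra modules, distinguished by the eigenvalues of $H$ modulo $\ZZ$. The multiplicity of a weight at which $H_k$ exceeds its lowest value by $j/d$ is the coefficient of $y^j$ in
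\begin{equation}\label{char}
\Big(\sum_{l\geq0}y^l\dim\MM_l\Big)\prod_{l\geq1}(1-y^l)^{-2n}.
\end{equation}
\item[(ii)] Up to time reversal, every irreducible Harish-Chandra module of $\g(\kappa)$ is such a summand. Two summands are isomorphic if and only if they have the same $k$, isomorphic $\MM$, and the same weights.
\end{enumerate}
\end{theorem}

These modules describe fluctuations around the lines $x^i=\text{const}\cdot z^{k_i}$, which close after $d$ periods. For the extension by one-forms, such lines can be straightened by $GL(N,\ZZ)$ \cite{Pal22}. That is not possible here, because $\A$ singles out the time coordinate.

Finally, some finiteness assumption is necessary.

\begin{proposition}\label{sharp}
On the cylinder, every $\g(\kappa)$ has an irreducible lowest-energy weight module that is not of the form (\ref{L}) with $d=1$.
\end{proposition}

\begin{proof}
Let $\g^0$ be the centralizer of $H$, let $\UU=U(\g^0)/(\av1-1)$, and let $\UU_0$ be the part of $\UU$ of weight zero. It contains
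\[
Z=(p_{1,0})^2\big(\av{q^1q^1}-\av{q^1}^2\big).
\]
The associated graded ring of $\UU$ is a polynomial ring, so $Z-1$ has no left inverse. Hence some irreducible $\UU_0$-module $K$ contains a vector $v\neq0$ with $Zv=v$. By Schur's lemma in countable dimension, $\h$ acts on $K$ by scalars. So $\UU\otimes_{\UU_0}K$ is a weight module generated by its weight space $K$, and it has an irreducible quotient $T\supset K$. Induce $T$ to $\g$, letting the elements of negative energy act as zero. The irreducible quotient is a lowest-energy weight module with lowest level $T$.

In (\ref{L}) we have $\av{q^1q^1}-\av{q^1}^2=2\sum_{m>0}q^1_{-m}q^1_m$, which kills the lowest level. This is incompatible with $Zv=v$.
\end{proof}

\appendix

\section{Proof of theorem \ref{real}}

Write $I=(i,l)$, $J=(j,m)$, $u^I=\tilde\xi^i_l$, $v^J=\tilde\eta^j_m$ and $\pa_J=[p_J,\,\cdot\,]$. Then
\[
\pa_Ju^I=(B_\xi)^i_{j,l-m}-m\,\delta^i_j\,\xi^0_{l-m}.
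\]
Let $\LL^{00}_\xi=\sum_I{:}u^Ip_I{:}$ denote the first two sums in (\ref{L0}). We have
\[
[\LL^{00}_\xi,F_m]=(\delta_\xi F)_m,\qquad
[\LL^{00}_\xi,p_J]=-\sum_I{:}(\pa_Ju^I)p_I{:}\,.
\]
Apply these rules to $\LL^{00}_\eta$ and restore normal order. A reordering is needed only when exactly one of $l,m$ is positive, so
\begin{equation}\label{anom}
[\LL^{00}_\xi,\LL^{00}_\eta]-\LL^{00}_{[\xi,\eta]}
=\sum_{l>0\geq m}\pa_Ju^I\,\pa_Iv^J-\xcy .
\end{equation}
All sums are finite on each vector. For fixed $s=l-m>0$ there are $ds$ pairs $(l,m)$, and
\[
\sum l=\frac{s(ds+1)}2,\qquad \sum m=-\frac{s(ds-1)}2,\qquad
\sum lm=-\frac{ds^3-s/d}6 .
\]
The interchanged terms supply the same expression for $s<0$. Thus (\ref{anom}) equals
\begin{multline*}
\sum_s\Big(ds\tr B_{\xi,s}B_{\eta,-s}-\frac{s(ds+1)}2\,\eta^0_{-s}\tr B_{\xi,s}\\
+\frac{s(ds-1)}2\,\xi^0_s\tr B_{\eta,-s}-\frac{n(ds^3-s/d)}6\,\xi^0_s\eta^0_{-s}\Big),
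\end{multline*}
that is,
\[
\gamma_{d\kappa^0}(\sigma_\xi,\sigma_\eta)+\ell([\sigma_\xi,\sigma_\eta]),\qquad
\ell(fD-B)=\Big\langle\frac12\tr B-\frac n{12d}f\Big\rangle .
\]
Since $\LL^0_\xi=\LL^{00}_\xi+\ell(\sigma_\xi)$, equation (\ref{MC}) shows that the $\LL^0_\xi$ satisfy (\ref{g}) with parameters $d\kappa^0$. The modes of $\sigma_\xi$ commute with each other and with $\pi$, so
\begin{align*}
[\LL^0_\xi,\pi(\sigma_\eta)]&=\pi(\delta_\xi\sigma_\eta),\\
[\pi(\sigma_\xi),\pi(\sigma_\eta)]&=\pi([\sigma_\xi,\sigma_\eta])+\gamma_{\kappa-d\kappa^0}(\sigma_\xi,\sigma_\eta).
\end{align*}
A second use of (\ref{MC}) gives (\ref{g}). On the cylinder we have used only that the two actions commute and are restricted.

On the cylinder, $\FF$ is an irreducible Heisenberg module. On the torus it is irreducible once the modes of $1/q^i$ are included. To see this, put $\zeta_i=q^i_{k_i}$. Differentiation brings any non-zero vector into $\zeta^\nu\CC[\zeta^{\pm1}]$, where $(1/q^i)_{-k_i}$ acts as $\zeta_i^{-1}$ and $p_{i,k_i}$ as $\pa/\pa\zeta_i$.

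A $\g_d$-submodule of $\FF\otimes\MM$ is stable under all these modes. For linear $\xi$ it is therefore stable under $\LL^0_\xi$, and so under $\pi(\sigma_\xi)=\LL_\xi-\LL^0_\xi$. The same reasoning applies to intertwiners. The endomorphisms of $\FF$ are scalars, so $\FF\otimes\MM$ is irreducible when $\MM$ is, and it determines both factors. \qed

\section{Proof of theorem \ref{crit}}

The element $\sigma_E=-1$ is central in $\s$ and all four cocycles vanish on it. If the action is (\ref{L}), then $\Delta=\pi(\sigma_E)$ commutes with $\g$, and it is a scalar by Schur's lemma.

For the converse, define $\pi(\sigma_\xi)=\LL_\xi-\LL^0_\xi$ for linear $\xi$. Both terms have the same brackets with the $p$'s and $q$'s. So $\pi$ commutes with the Heisenberg algebra, and hence with every $\LL^0_\eta$. It follows that $\pi$ is a restricted action of $\hat\s(\kappa-\kappa^0)$. Theorem \ref{real} now gives a second action $X\mapsto X'$ of $\g$ on $V$, which commutes with $\Delta$. We must show that $X=X'$.

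Grade $\g$ by $\ad\LL_E$. The elements of degree $\leq0$ are spanned by the $p$'s, the linear vector fields and $\av1$. For these, and for the $q$'s, we have $X=X'$ by construction.

\begin{lemma}
For every $e$ there is a non-zero polynomial $\Phi_e$, all of whose roots are positive integers, such that $\Phi_e(\ad\Delta)(X-X')=0$ for all $X\in\g$ of degree $e$.
\end{lemma}

\begin{proof}
We use induction on $e\geq1$, first for $X\in\A$ and then for $X=\LL_\xi$. The bracket $[p,X]$ has degree $e-1$, and it lies in $\A$ if $X$ does. The bracket $[q,X]$ is zero in the first case and lies in $\A$ in the second. So one polynomial $\Phi$ of the required kind serves for all $[p,X]$ and $[q,X]$.

Put $Z=\Phi(\ad\Delta)(X-X')$. Since $\Delta$ commutes with $p$,
\[
[p,Z]=\Phi(\ad\Delta)([p,X]-[p,X]')=0,
\]
and likewise $[q,Z]=0$. Hence $Z$ commutes with $\LL^0_E$, and $[\Delta,Z]=[\LL_E,Z]=eZ$. The polynomial $(x-e)\Phi(x)$ therefore serves for $X$.
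\end{proof}

Let $c$ be an eigenvalue of $\Delta$. Let $V_{\geq j}$ be the sum of the generalized eigenspaces for $c+j,c+j+1,\dots$. Each $X'$ preserves $V_{\geq j}$, and by the lemma $X-X'$ maps it into $V_{\geq j+1}$. So these spaces are submodules. Irreducibility gives $V_{\geq0}=V$ and $V_{\geq1}=0$, whence $X=X'$. \qed

\section{Proof of theorem \ref{cyl}}

The first lemma uses only the Heisenberg algebra, and it holds on the torus too. Its number operators are the usual tool for weight modules over infinite Weyl algebras; cf.\ \cite{FGM14}.

\begin{lemma}\label{heis}
A Harish-Chandra module is a direct sum $V^+\oplus V^-$ of $\h$-stable Heisenberg submodules, with no non-zero Heisenberg homomorphisms between them, such that
\begin{equation}\label{grow}
V^\pm_\lambda\neq0\quad\Longrightarrow\quad\dim V^\pm_{\lambda\pm j\eps_0}\geq j-1\qquad(j\geq1).
\end{equation}
In particular, for every $\lambda$ we have $V^+_{\lambda-j\eps_0}=0$ when $j\gg0$.
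\end{lemma}

\begin{proof}
The operators $q^i_mp_{i,m}$ (no sum) commute and preserve the weight spaces. So $V$ is the direct sum of their joint generalized eigenspaces $V^\nu$, where $\nu=(\nu_{i,m})$. Take a non-zero $v\in V^\nu$ of weight $\lambda$.

Call $q^i_m$ \emph{free} if $\nu_{i,m}\notin\ZZ_{<0}$, and $p_{i,m}$ \emph{free} if $\nu_{i,m}\notin\ZZ_{\geq0}$. At least one of the two is free, and all powers of a free mode are injective on $V^\nu$. A \emph{free monomial} is a product of free modes, no two of which are conjugate. Distinct free monomials send $v$ to non-zero vectors in distinct generalized eigenspaces. Hence there are only finitely many of each weight.

Fix $i$ and drop it from the notation. If $m_1<m_2<m_3$, all powers of
\[
q_{m_1}^{m_3-m_2}\,p_{m_2}^{m_3-m_1}\,q_{m_3}^{m_2-m_1}
\]
have weight zero. So these three modes are not all free, and the same is true with $p$ and $q$ exchanged. The products $q_mq_{-m}$ all have the same weight, so some $q_a$ is not free. Similarly some $p_b$ is not free. Then $a\neq b$; choose such a pair with $|a-b|$ minimal.

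Suppose that $b<a$. Since $q_b$ and $p_a$ are free, the rule on three modes gives
\begin{equation}\label{pattern}
q_m\text{ is not free for }m\geq a,\qquad p_m\text{ is not free for }m\leq b.
\end{equation}
Strictly between $b$ and $a$ both modes are free, so the same rule gives $a-b\leq2$. We call $i$ positive in this case, and negative in the mirror case $a<b$.

If $i$ were positive and $j$ negative, the products $p_{i,m}q^i_{-m}p_{j,-m}q^j_m$ (no sum) with $m\gg0$ would be free monomials of weight zero. So all coordinates have the same sign, which we call the sign of $\nu$. It is unaffected by changing finitely many $\nu_{i,m}$. Let $V^\pm$ be the sum of the $V^\nu$ of sign $\pm$. These are Heisenberg submodules, and homomorphisms preserve $\nu$.

For positive $\nu$, the products $p_lq_m$ with $l\geq a$, $m\leq b$ and $l-m=j$ are at least $j-1$ free monomials of weight $j\eps_0$. This proves (\ref{grow}) for $V^+$, and $V^-$ is symmetric.
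\end{proof}

On the cylinder, $V^+$ and $V^-$ are $\g$-submodules. Indeed, suppose that all $[p,X]$ and $[q,X]$ preserve them. The components of $X$ that map $V^\pm$ to $V^\mp$ are then Heisenberg homomorphisms, so they vanish. The induction of appendix B, first over $\A$ and then over vector fields, reaches every $X\in\g$.

Let $V$ be irreducible. After time reversal $V=V^+$, so $V$ is restricted by lemma \ref{heis}. The operator $\Delta$ has an eigenvector in any non-zero weight space. By theorem \ref{crit} the action is (\ref{L}).

Choose a joint eigenvector $v$ of $\h$ and the number operators. As $V$ is restricted, $v$ is killed by $q^i_m$ or by $p_{i,m}$ for all but finitely many $(i,m)$. Consider one of the remaining pairs, with integer eigenvalue $\nu$. If $\nu\geq0$, then either $p$ kills $p^\nu v\neq0$, or $q$ kills $p^{\nu+1}v\neq0$. The case $\nu<0$ is symmetric. After finitely many such replacements, $v$ generates a tensor product of modules $\CC[q]$, $\CC[p]$ and $q^\nu\CC[q^{\pm1}]$ with $\nu\notin\ZZ$, one for each pair. By (\ref{pattern}) and $a-b\leq2$, this is a Fock module $\FF$.

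Let $\MM$ be the space of Heisenberg homomorphisms $\FF\to V$, with the action $\pi$. The natural map $\FF\otimes\MM\to V$ is injective, and by (\ref{L}) its image is a submodule. Hence $V=\FF\otimes\MM$, and $\MM$ is an irreducible restricted weight module.

Conversely, such a product is irreducible by theorem \ref{real}. By (\ref{fock}), $\FF$ has finite multiplicities, and its weights form a translate of
\[
\{\alpha\in\Gamma:\ \alpha(H_\theta)\geq0\text{ for all }\theta\text{ in (\ref{fin})}\}.
\]
The weights of $\MM$ lie in one coset of $\Gamma$. So $\FF\otimes\MM$ has finite multiplicities exactly when (\ref{fin}) holds. \qed

\section{Proof of theorem \ref{tor}}

\subsection*{Irreducibility of the summands}

For $\alpha=m\eps_0+\sum r_i\eps_i\in\Gamma_d$ put $w(\alpha)=\alpha(H_k)=m+k\cdot r$. By a level we mean an eigenspace of $H_k$. Let $\zeta_i=q^i_{k_i}$. The weights of the $\zeta^r$, $r\in\ZZ^n$, make up the kernel of $w$ in $\Gamma_d$, and they meet every class of $\Gamma_d/\Gamma\cong\ZZ/d\ZZ$. The other generators in (\ref{fock}) number $2n$ in each positive degree. This gives the decomposition into $d$ summands and formula (\ref{char}).

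For irreducibility we use polynomial dependence on $r$, in the spirit of \cite{BB99}. Write $q^i(z)=\zeta_iz^{k_i}e^{\phi^i(z)}$, so that
\[
t^\alpha(z)=\zeta^rz^{w(\alpha)}e^{r\cdot\phi(z)}.
\]
Expand $\phi$ and $e^{r\cdot\phi}$ in the commuting modes $q^i_m/\zeta_i$, $m\neq k_i$, each of which changes the level. On a fixed level, each mode of $e^{r\cdot\phi}$ is then a finite sum and a polynomial in $r$. A series of weight zero without constant term is nilpotent on each level, since all its monomials contain a lowering mode.

Put $\hat\zeta_i=\zeta_i\exp\phi^i_0$ and $\Gamma_0=\Gamma\cap\ker w$. For $\alpha\in\Gamma_0$,
\[
\av{t^\alpha}=\hat\zeta^rG(r),\qquad G(r)=\big(e^{r\cdot(\phi-\phi_0)}\big)_0 .
\]
On each level $G(r)$ is unipotent, and $\log G(r)=\sum_{l\geq2}g_l(r)$ with $g_l$ homogeneous of degree $l$.

Let $K$ be a non-zero $\g$-submodule of a summand $V'$. For every $j\geq1$ it is stable under $\av{t^{j\alpha}}\av{t^{-\alpha}}^j=G(jr)G(-r)^j$. It is therefore stable under the logarithm
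\[
\sum_{l\geq2}\big(j^l+(-1)^lj\big)g_l(r).
\]
Varying $j$, we find that each $g_l(r)$ preserves $K$. Hence so does $\hat\zeta^r$, for $\alpha\in\Gamma_0$. Consequently $\hat K=\sum_{r\in\ZZ^n}\hat\zeta^rK$ satisfies $\hat K\cap V'=K$.

Fix a weight vector $v\in K$ and a value of $w(\alpha)$, so that $\alpha\in\Gamma_d$ is determined by $r$. Let $X_\alpha$ be one of the families $\av{t^\alpha}$, $\LL_{t^\alpha\pa_0}$, $\LL_{t^\alpha x^i\pa_i}$ (no sum). By (\ref{L}), the vector
\[
\hat\zeta^{-r-r'}X_\alpha\,\hat\zeta^{r'}v
\]
lies in a fixed weight space and is a polynomial in $(r,r')\in\ZZ^{2n}$. It belongs to $\hat K$ whenever $\alpha$ and the weight of $\zeta^{r'}$ lie in $\Gamma$. Since $w(\Gamma)=\frac1d\ZZ$, these pairs form a coset of a sublattice of finite index, which is Zariski dense. So the vector always belongs to $\hat K$.

Thus $\hat K$ is stable under all $\LL_\xi$ and $\av{t^\alpha}$ in $\g_d$. By appendix A, $\hat K=\FF\otimes\MM$. Hence $K=V'$, which proves (i).

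\subsection*{Existence of a lowest level}

From now on $V$ is any irreducible Harish-Chandra module. Its weights lie in one coset of $\Gamma$.

We use a standard dichotomy; cf.\ \cite{Pal22}. Suppose that an operator $b$ on an irreducible module commutes with $[X,b]$ for every $X$ in the Lie algebra. Then $\bigcup_j\ker b^j$ is a submodule, so $b$ is injective or locally nilpotent.

For each non-zero $\alpha\in\Gamma$ there are $a_\alpha\in\A$ of weight $\alpha$ and $Y_\alpha\in\g$ of weight $-\alpha$ with
\begin{equation}\label{pair}
[Y_\alpha,a_\alpha]=1 .
\end{equation}
If $\alpha$ has a component $r_i\neq0$, take $a_\alpha=\av{t^\alpha}$ and $Y_\alpha=r_i^{-1}\LL_{t^{-\alpha}x^i\pa_i}$ (no sum). If $\alpha=m\eps_0$, take $a_\alpha=\av{z^m\dot q^1/q^1}$ and $Y_\alpha=-m^{-1}\LL_{z^{-m}x^1\pa_1}$.

\begin{lemma}
After time reversal if necessary, there is $k\in\QQ^n$ such that $H_k$ has a lowest eigenspace $T$ on $V$. The weight multiplicities of $T$ are bounded.
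\end{lemma}

\begin{proof}
If $a_\alpha$ is locally nilpotent, then $Y_\alpha$ is injective by (\ref{pair}). So one of the two is injective, and the monoid
\[
\Sigma=\{\alpha\in\Gamma:\ \dim V_{\lambda+\alpha}\geq\dim V_\lambda\text{ for all }\lambda\}
\]
satisfies $\Sigma\cup-\Sigma=\Gamma$. After time reversal $\eps_0\in\Sigma$. Then (\ref{grow}) forces $V=V^+$, and it shows that no negative multiple of $\eps_0$ lies in $\Sigma$. Hence the convex cone spanned by $\Sigma$ is not all of $\RR^N$, and some non-zero linear form $w$ is non-negative on $\Sigma$.

If $w(\alpha)>0$, then $-\alpha\notin\Sigma$, so $\alpha\in\Sigma$. Extending $w$ affinely to the coset of weights, we obtain
\begin{equation}\label{mono}
w(\lambda)<w(\lambda')\quad\Longrightarrow\quad\dim V_\lambda\leq\dim V_{\lambda'} .
\end{equation}
So the multiplicities are bounded wherever $w$ is bounded above. By (\ref{grow}), $w(\eps_0)>0$, and we normalize it to $1$. Some multiplicity vanishes by lemma \ref{heis}. Hence $w$ has a finite infimum $w_0$ on the weights of $V$. We call $w$ the degree.

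Suppose that $w(\Gamma)$ is dense in $\RR$. We adapt the counting argument of \cite[Lemma 2.1]{Bil06}. Given $s$, choose $\alpha_1,\dots,\alpha_s\in\Gamma$ with distinct degrees in $(0,\frac12)$, and put $\beta_i=\eps_0-\alpha_i$. Let $c>0$ be smaller than these $2s$ degrees and their mutual distances. Take a non-zero $v\in V_\lambda$ with $w(\lambda)<w_0+c$. It is killed by every element of degree $\leq-c$, in particular by $Y_{\alpha_j}$ and $Y_{\beta_j}$.

By Leibniz' rule, $Y_{\alpha_j}Y_{\beta_j}a_{\alpha_i}a_{\beta_i}v$ is a sum of four terms $aa'v$, where $a,a'\in\A$ have opposite degrees. These degrees are $\pm w(\alpha_i)$, $\pm w(\beta_i)$, $\pm w(\alpha_i-\beta_j)$ and $\pm w(\alpha_i-\alpha_j)$. Since $a$ and $a'$ commute, a term vanishes unless its degrees are zero. Therefore
\[
Y_{\alpha_j}Y_{\beta_j}a_{\alpha_i}a_{\beta_i}v=\delta_{ij}v ,
\]
and $\dim V_{\lambda+\eps_0}\geq s$. But $w(\lambda+\eps_0)<w_0+2$ and $s$ is arbitrary, contradicting (\ref{mono}).

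So $w(\Gamma)=\frac1d\ZZ$ for some $d$. The lemma holds with $k_i=w(\eps_i)$, and $d$ is the least common denominator of these numbers.
\end{proof}

We indicate the degree by a superscript, as in $\g^j$, $\A^j$, $\diff^j$. By the Poincar\'e--Birkhoff--Witt theorem, $T$ is an irreducible $\g^0$-module and determines $V$. Let $O=\CC[\Gamma_0]\subset R$ be the ring of functions of degree zero. Then
\[
\diff^0=W\oplus Oh_k,
\]
where $W$ consists of the fields of degree zero with $\xi^0=0$, and $Oh_k$ is an abelian ideal. Restriction to $O$ identifies $W$ with $\Der O$.

\subsection*{The action of $\A^0$}

\begin{lemma}\label{funct}
The algebra $\BB$ of operators on $T$ generated by $\A^0$ can be identified with the graded algebra $O$, in such a way that $[\LL_\xi,f]=\xi(f)$ for $\xi\in\diff^0$ and $f\in O$.
\end{lemma}

\begin{proof}
The algebra $\BB$ is commutative and graded by $\Gamma_0$, and $\diff^0$ acts on it by derivations. By the dichotomy and the bound on multiplicities, each element of $\BB_0$ is a scalar plus a nilpotent element.

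Let $0\neq\alpha\in\Gamma_0$, $a=a_\alpha$ and $a'=a_{-\alpha}$. Suppose that $a^ia'^j=0$ with $i,j\geq1$. Applying $\ad Y_\alpha$ and multiplying by $a'$ gives $a^{i-1}a'^{j+1}=0$, a device also used in \cite{Pal22}. Repeating this makes $a'$ nilpotent, contrary to (\ref{pair}). So $aa'$ is not nilpotent, and $a$ is invertible in $\BB$.

It follows that $\BB_\alpha=a_\alpha\BB_0$, and that $\BB_0$ acts faithfully on each weight space of $T$. Thus $\BB_0$ is a finite-dimensional local algebra. Its maximal ideal generates a nilpotent ideal $\mathcal N$, with $\BB/\mathcal N\cong\CC[\Gamma_0]$. So $\mathcal N$ is the nilradical, which is stable under derivations. Then $\mathcal NT$ is a proper submodule of $T$. Hence $\mathcal N=0$ and $\BB\cong O$.

The homomorphism $W\to\Der\BB$ is graded and non-zero. It is injective because $W$ is simple. It is onto because all weight spaces on both sides have dimension $n$. Every Lie algebra automorphism of $\Der O$ is induced by an automorphism of the Laurent polynomial ring $O$ \cite{Bav13}. In our case that automorphism commutes with the $H_i$, so it is graded. After adjusting the identification by it, $W$ acts in the standard way. Finally, the image of $Oh_k$ is an abelian ideal of $\Der O$, and hence zero.
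\end{proof}

Choose monomials $t_0,t_1,\dots,t_n$ whose weights form a basis of $\Gamma$, with $t_0$ of degree $1/d$ and $O=\CC[t_1^{\pm1},\dots,t_n^{\pm1}]$. Put $y_i=t_i-1$ and $\m=(y_1,\dots,y_n)\subset O$. Define $\nabla_i\in W$ by $\nabla_iy_j=\delta_{ij}$, and set
\[
\Upsilon=\sum_iy_i\nabla_i,\qquad \p=\m W\oplus Oh_k,\qquad \n=\m^2W\oplus\m h_k .
\]
Let $\ev$ denote evaluation on the trajectory $q^i=z^{k_i}$, on which $y_i=0$ and $t_0=z^{1/d}$. The next lemma is a variant of a known fact about ideals of finite codimension in $\m W$; cf.\ \cite{Bil07,XL21}.

\begin{lemma}\label{cofin}
A subspace $S\subset\diff^j$ of finite codimension with $[\m W,S]\subset S$ contains $\m^r\diff^j$ for some $r\geq1$.
\end{lemma}

\begin{proof}
Let $\eta$ run through the $O$-basis $t_0^{dj}\nabla_i$, $t_0^{dj}h_k$ of $\diff^j$. There is a non-zero $g\in O$ with $g\eta\in S$ and $y_1g\eta\in S$. For $f\in\m$ and $\xi=f\nabla_1$, the element
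\[
[\xi,y_1g\eta]-[y_1\xi,g\eta]=fg\eta+g\,\eta(y_1)\,\xi
\]
of $S$ equals $fg\eta$ or $2fg\eta$. So the ideal $\{f\in O: f\,\diff^j\subset S\}$ is non-zero. It is stable under $\m W$, because $\xi(f)\eta=[\xi,f\eta]-f[\xi,\eta]$. Away from the point $y=0$ the fields in $\m W$ span the tangent space, so the ideal has no other zero. It therefore contains a power of $\m$.
\end{proof}

For $a\in\A^0$ let $\psi(a)$ be the value at $y=0$ of its image in $\BB=O$. Extend $\psi$ by zero to the other $\A^j$. By lemma \ref{funct}, $\psi\circ\delta_\xi=0$ for $\xi\in\p$.

\begin{lemma}\label{traj}
$\psi\av F$ is the constant term of $\ev F$, for every $F\in\PP$.
\end{lemma}

\begin{proof}
We first show that $S=\{\xi\in\diff^{-1/d}:\psi\circ\delta_\xi=0\}$ has finite codimension. Take a non-zero $v\in T_\lambda$. Since $T=O\otimes T_\lambda$, there is a linear form $\varphi$ on $T/\m T$ with $\varphi(v)=1$. Let $\alpha_0$ be the weight of $t_0$. For $a\in\A^{1/d}$ of weight $\alpha$, regard $t^{\alpha_0-\alpha}$ as an element of $\BB$. If $\xi\in\diff^{-1/d}$, then $\LL_\xi T=0$, so
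\[
\psi(\delta_\xi a)=\varphi(\LL_\xi\,a\,t^{\alpha_0-\alpha}v).
\]
The vectors $a\,t^{\alpha_0-\alpha}v$ all lie in the finite-dimensional space $V_{\lambda+\alpha_0}$. Hence $S$ has finite codimension. It is stable under $\m W$, so lemma \ref{cofin} gives $S\supset\m^r\diff^{-1/d}$.

Next we show that $\psi$ is supported on the line $y=0$. For $g\in\m^r$ and $F\in\PP$ put
\[
\Theta_gF=\sum_{\mu=0}^n\Big(\Lambda_{g\,\pa/\pa t_\mu}(t_\mu F)-\Lambda_{g\,t_\mu\pa/\pa t_\mu}F\Big).
\]
All the vector fields here belong to $S$ or $\p$, so $\psi\av{\Theta_gF}=0$. We have $\Lambda_\xi(t_\mu F)=\xi(t_\mu)F+t_\mu\Lambda_\xi F$. Hence, over a point $x$ of spacetime,
\[
\Theta_gF=NgF-\Lambda_\xi F,\qquad \xi=g\sum_\mu\big(t_\mu-t_\mu(x)\big)\frac{\pa}{\pa t_\mu}.
\]
This $\xi$ vanishes at $x$, and its Jacobian there is $g(x)$ times the identity. Now $\Lambda_\xi=(\delta_\xi+\xi^0D)+\dot\xi^0$, and $\dot\xi^0=g$ at $x$. The derivation $\delta_\xi+\xi^0D$ acts on $R$ as $\xi$, and it sends
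\[
\dot q^i\mapsto D\xi^i-\dot q^iD\xi^0,\qquad
\ddot q^i\mapsto D^2\xi^i-\dot q^iD^2\xi^0-2\ddot q^iD\xi^0 .
\]
At $x$ the first expression vanishes. The second is $-g\ddot q^i$ plus terms in $\PP_0$ that are linear in $g$ and its first derivatives. Thus $\Theta_gF=(N-1)gF$ for $F\in\PP_0$, while $\Theta_gF=NgF$ up to such terms for $F\in\PP_0\ddot q^i$. Since $N\geq2$, we get first $\psi\av{\m^r\PP_0}=0$ and then $\psi\av{\m^{r+1}\PP}=0$.

The matrix $(\pa_it_j)$ is invertible over $R$. So $\PP$ is spanned, modulo $\m^{r+1}\PP$, by the $t_0^lG$, where $G$ is a monomial in $y,\dot y,\ddot y$ that is at most linear in $\ddot y$. The field $\Upsilon\in\p$ has no time component, and $\delta_\Upsilon y_i=y_i$, $\delta_\Upsilon t_0\in\m t_0$. If $G$ has total degree $e$, it follows that
\[
\Lambda_\Upsilon(t_0^lG)\in(e+\m)\,t_0^lG .
\]
Descending induction on the degree in $y$ gives $\psi\av{t_0^lG}=0$ for $e>0$. Finally $\psi\av{t_0^l}=\delta_{l0}$. These are the constant terms of the evaluations.
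\end{proof}

\subsection*{Identification of the module}

The last step is modelled on the theory of jet modules \cite{Bil07}. For $\xi\in\p$ we have $\ev\tilde\xi=0$, and so $\ev\circ\,\delta_\xi=0$. By (\ref{MC}), $\xi\mapsto\ev\sigma_\xi$ is a homomorphism $\p\to\s_d^0$. Its kernel is $\n$, and it is onto because $\dim\p/\n=n^2+1$.

The subalgebra $\tilde\p=\p\oplus\A^0$ acts on the finite-dimensional space $T/\m T$. Let $U$ be an irreducible quotient. On $U$ the ideal $\A^0$ acts through $\psi$, and lemma \ref{traj} gives
\begin{equation}\label{fibre}
[\LL_\xi,\LL_\eta]=\LL_{[\xi,\eta]}+\gamma_\kappa(\ev\sigma_\xi,\ev\sigma_\eta),\qquad\xi,\eta\in\p .
\end{equation}
The last term vanishes for $\eta\in\n$. So the $\eta\in\n$ that act as zero on $U$ form a subspace to which lemma \ref{cofin} applies; it contains some $\m^r\diff^0$. The eigenvalues of $\ad\Upsilon$ on $\n/\m^r\diff^0$ are positive integers, so $\n$ raises the eigenvalues of $\LL_\Upsilon$. Hence $\n U$ is a proper submodule of $U$, and $\n U=0$.

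Consider now the lowest level $\zeta^\nu\CC[\zeta^{\pm1}]$ of $\FF=\bigotimes_i\FF_{k_i,\nu_i}$. A mode $F_m$ of degree zero acts on it by the substitution $q^i=\zeta_iz^{k_i}$, because every other term contains a lowering mode. By (\ref{L0}), $\LL^0_\xi$ acts for $\xi\in\p$ as a first-order differential operator in $\zeta$. Its coefficients do not depend on $\nu$, and its first-order part vanishes at $\zeta=1$. So evaluation at $\zeta=1$ is an eigenfunctional of $\LL^0_\xi$, with an eigenvalue $\chi(\xi)$ independent of $\nu$.

The numbers $\chi(\xi)$ satisfy (\ref{fibre}) with $d\kappa^0$ in place of $\kappa$. The argument just given for $U$ shows that $\chi(\n)=0$. Therefore
\begin{equation}\label{M0}
\pi(\ev\sigma_\xi)=\LL_\xi-\chi(\xi)
\end{equation}
makes $U$ the lowest level $\MM_0$ of a module $\MM$ of type $k$.

Let $T'$ be the lowest level of a summand of $\FF\otimes\MM$. By (\ref{L}) and (\ref{M0}), evaluation at $\zeta=1$ is a $\tilde\p$-homomorphism $T'\to U$, bijective on each weight space. Since $h_k\in\p$, the operator $H_k$ has the same value on $T$ and $T'$. We can thus choose $\nu$ and the summand so that $T$ and $T'$ have the same weights, namely one coset of $\Gamma_0$.

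Both $T$ and $T'$ are irreducible, so both embed in the coinduced module $\operatorname{Hom}_{\tilde\p}(U(\g^0),U)$. Since $\g^0=\tilde\p\oplus\bigoplus_i\CC H_i$, a weight vector of this module is determined by its value at $1$. Its weight spaces therefore have dimension at most $\dim U$, and $T'$ exhausts those that it meets. Hence $T=T'$, and $V$ is isomorphic to the chosen summand.

The same argument shows that a summand is determined by $k$, $\MM$ and its weights. Conversely, $k_i$ is the value of $\av{\dot q^i/q^i}$, and $\MM$ is recovered from $T/\m T$ by (\ref{M0}). \qed

\end{document}
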